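# Optimal mixing of monotone and $k$-class biased permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miracle, Streib and Streib proved that the biased adjacent-transposition chain on $S_n$ mixes in $O(n^9)$ steps when the biases are weakly monotone, form a bounded $k$-class, and every class is large. We prove that weak monotonicity alone gives the optimal bound $O(n^3\log n)$, with an absolute constant. The spectral gap theorem of Greaves and Zhu gives $O(n^5)$ here, for probabilities bounded away from $0$ and $1$. Our proof shows that the relative entropies of the prefixes of the permutation satisfy a discrete heat inequality. We also determine the order of the spectral gap and of the mixing time for every bounded $k$-class, with no monotonicity and no condition on class sizes.

## 1. Introduction

### 1.1 The model

Let $n\ge2$ and $N=n-1$. Fix $p_{ij}\in(0,1)$ with $p_{ij}+p_{ji}=1$, and assume throughout that $p_{ij}\ge1/2$ for $i<j$. The update $E_r$ takes the letters $i,j$ in positions $r,r+1$ of a permutation and puts $i$ first with probability $p_{ij}$. We study the chain
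$$P=\frac1N\sum_{r=1}^N E_r .$$
For $i<j$ put $q_{ij}=p_{ji}/p_{ij}\in(0,1]$. Then $P$ is reversible with respect to
$$\mu(\sigma)\ \propto \prod_{i<j:\ j\text{ precedes }i\text{ in }\sigma} q_{ij}.$$
Let $d_P(t)$ be the worst-case total variation distance to stationarity after $t$ steps, and let $t_{\rm mix}(P)=\min\{t:d_P(t)\le1/4\}$. Relative entropy is denoted by $D(\cdot\|\cdot)$.

The array is **weakly monotone** if $p_{il}\ge p_{ij}$ for all $i<j<l$, or if $p_{il}\ge p_{jl}$ for all $i<j<l$. It is **monotone** (regular, in the terminology of Fill [7]) if both conditions hold.

For $q\in(0,1)$, the array is a **$q$-bounded $k$-class** if $[n]$ is divided into $k\ge2$ intervals, called classes, such that:

- $q_{ij}=1$ inside each class;
- for $i<j$ in different classes, $q_{ij}$ depends only on the two classes and is at most $q$.

Replacing each letter by its class turns $P$ into a Markov chain $W$ on words, the nearest-neighbour particle process.

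### 1.2 Previous results

The unbiased chain has mixing time $\Theta(n^3\log n)$ (Wilson [19]), and in fact $(1+o(1))\pi^{-2}n^3\log n$ (Lacoin [12]). The bound $O(n^3\log n)$ also holds for uniform linear extensions of a poset [4, 19]. A constant bias gives $\Theta(n^2)$ [2]. The condition $p_{ij}\ge1/2$ alone allows exponentially slow mixing [3]. The strongest general results known to us are the following.

- **Miracle, Streib and Streib [13].** For weakly monotone $q$-bounded $k$-classes in which every class has at least $C_q\log n$ elements, they prove $\operatorname{gap}(P)=\Omega(n^{-7})$ and $t_{\rm mix}(P)=O(n^9)$. They obtain this from decomposition theorems, by showing that an auxiliary particle process $\mathcal M_{\rm p}$ has gap $\Omega(n^{-2})$. They work with $(I+P)/2$, which changes only constants.
- **Gheissari, Lee and Vigoda [8].** If $q_{ij}\le q<1$ for all pairs, then $t_{\rm mix}(P)=\Theta_q(n^2)$, with pre-cutoff. They deduce $\operatorname{gap}(P)=\Omega_q(n^{-2})$. No monotonicity is needed, but unbiased pairs are excluded.
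- **Greaves and Zhu [9].** They prove Fill's conjecture that $\operatorname{gap}(P)\ge(1-\cos(\pi/n))/N$ for monotone arrays. Their general estimate also covers weakly monotone arrays. The resulting mixing bound is $O(n^3\log(1/\mu_{\min}))$, which is $O(n^5)$ when the $p_{ij}$ are bounded away from $0$ and $1$.

### 1.3 New results

Consider the condition
$$\text{for all } i<j<l:\qquad q_{il}\le q_{ij}\quad\text{or}\quad q_{jl}=1. \tag{M}$$
Its mirror image requires $q_{il}\le q_{jl}$ or $q_{ij}=1$ for all $i<j<l$. Every weakly monotone array satisfies (M) or its mirror image.

**Theorem 1.** *Assume (M) or its mirror image, and let*
$$\beta=1-\frac{1-\cos(\pi/(2N))}{N}\le e^{-1/n^3}.$$

*(a) For every initial law $\nu$ and every $t\ge0$,*
$$D(\nu P^t\|\mu)\le2\beta^t\,D(\nu\|\mu).$$

*(b) For every $t\ge 0$ we have $d_P(t)\le4n^{3/2}e^{-t/(3n^3)}$. Moreover, uniformly over all such arrays,*
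$$t_{\rm mix}(P)\le\Big(\frac{16}{\pi^2}+o(1)\Big)n^3\log n .$$

By [12], no weakly monotone chain is asymptotically more than $16$ times slower than the unbiased one. We do not determine the best constant.

**Theorem 2.** *For every $q$-bounded $k$-class whose largest class has size $m$,*
$$\operatorname{gap}(W)\asymp\frac1n,\qquad \operatorname{gap}(P)\asymp\frac1{nm^2},\qquad t_{\rm mix}(P)\asymp n^2+nm^2\log m ,$$
*and $t_{\rm mix}(W)=O(n^2)$. The implied constants depend only on $q$.*

Thus either structural hypothesis of [13] suffices on its own, the condition on class sizes is unnecessary, and $n^9$ improves to $n^3\log n$. Two classes of size $n/2$ show that this is optimal even under all the hypotheses of [13].

The process $\mathcal M_{\rm p}$ is reversible for the same law as $W$, and it sorts each adjacent inverted pair with probability $1/(4n)$. Comparing Dirichlet forms gives $\operatorname{gap}(\mathcal M_{\rm p})\ge\operatorname{gap}(W)/8=\Omega_q(1/n)$, which improves the bound $\Omega(n^{-2})$ of [13]. For $m=1$, Theorem 2 recovers the mixing order of [8] and adds the sharp order of the gap.

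### 1.4 Method and credit

Wilson [19] analysed the unbiased chain through a heat equation for expected height functions. With pair-dependent biases that equation does not close, so we replace heights by prefix entropies.

The key step is Lemma 4. Its proof follows the inductive pattern of Oppenheim's trickle-down theorem [16] and of the Bochner method of Shenfeld and van Handel [18]. Chan and Pak [5] prove related inequalities for linear extensions, and [9] also reduces to three letters, for a different operator. The passage from a quadratic inequality to entropy contraction is modelled on [1, 6].

For Theorem 2 we take the geometric rank bound, the use of cut points and the domination by exclusion processes from [8]. We combine these with a weighted metric as in [11], the martingale method [15], exponential height weights [10] and Wilson's coupling. Apart from textbook facts, the only results used without proof are the three stated in Section 6.3, which are needed for one lower bound.

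## 2. Preliminaries

Each $E_r$ is an orthogonal projection in $L^2(\mu)$. Hence $P$ is positive semidefinite, with Dirichlet form $\mathcal E(f)=N^{-1}\sum_r\|f-E_rf\|^2$. The same holds for $W$. For any reversible positive semidefinite chain $Q$ with stationary law $\pi$, we have the standard bounds
$$\|\nu Q^t-\pi\|_{\rm TV}\le\|\nu/\pi\|_{L^2(\pi)}\,e^{-t\operatorname{gap}(Q)},\qquad (1-\operatorname{gap}(Q))^t\le2d_Q(t). \tag{1}$$

For $S\subseteq[n]$, let $\mu_S$ be the law on orderings of $S$ given by the same inversion weights. Cut the positions into consecutive segments and condition on the set of letters in each. The segments are then independent, and a segment with letter set $S$ has law $\mu_S$. This holds because the inversions between segments depend only on their letter sets. We use this fact, and its analogue for words, throughout.

The next lemma removes very small weights. A similar regularisation appears in [14].

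**Lemma 3.** *Let $0<\eta\le1$, and let $\tilde P$ be the chain with ratios $\tilde q_{ij}=\max(q_{ij},\eta)$. Then $d_P(t)\le2t\eta+2d_{\tilde P}(t)$, and likewise for $W$. This change preserves (M). If $\eta\le q$, it also preserves being a $q$-bounded $k$-class.*

*Proof.* Each $p_{ij}$ changes by at most $\eta$. From a common start, the two chains can therefore be coupled to agree for $t$ steps with probability at least $1-t\eta$. So any two rows of $P^t$ are within distance $2t\eta+2d_{\tilde P}(t)$, and $\mu$ is a mixture of these rows. The preservation claims are immediate. ∎

## 3. Proof of Theorem 1

Reversing the positions and replacing each letter $i$ by $n+1-i$ exchanges (M) with its mirror image. So we assume (M).

For $S\subseteq[n]$ with $|S|\ge2$ and $\sigma\sim\mu_S$, let $R_S$ be the law of $\sigma_1$, and let $\alpha_S$ be the law of the unordered pair $\{\sigma_1,\sigma_2\}$. For $i<j$ and a real function $h$, define
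$$b_{\{i,j\}}(h)=(p_{ij}-p_{ji})h_i^2+2p_{ji}h_ih_j=\frac{(1-q_{ij})h_i^2+2q_{ij}h_ih_j}{1+q_{ij}} .$$

### 3.1 A quadratic inequality

**Lemma 4.** *For every $S$ with $|S|\ge2$ and every $h:S\to\mathbb R$,*
$$\mathbb E_{\mu_S}\,b_{\{\sigma_1,\sigma_2\}}(h)\le(\mathbb E_{R_S}h)^2. \tag{2}$$

*Proof.* For $i<j$ we have
$$b_{\{i,j\}}(h)=p_{ij}h_i^2+p_{ji}h_j^2-p_{ji}(h_i-h_j)^2 .$$
The first two terms average to $\mathbb E_{R_S}h^2$. So (2) is equivalent to
$$\operatorname{Var}_{R_S}(h)\le\mathcal Q_S(h):=\sum_{i<j}\alpha_S(\{i,j\})\,p_{ji}\,(h_i-h_j)^2. \tag{3}$$

We use induction on $|S|$. If $S=\{i<j\}$, the variance is $p_{ij}p_{ji}(h_i-h_j)^2$, so (3) holds.

Let $|S|\ge3$. For $l\in S$, define a function $g^l$ on $S\setminus\{l\}$, and then an operator $\mathcal L$, by
$$g^l_i=\min\Big(1,\frac{p_{il}}{p_{li}}\Big)(h_l-h_i),\qquad (\mathcal Lh)_l=\mathbb E_{R_{S\setminus\{l\}}}\,g^l .$$
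The quantity
$$R_S(l)\,R_{S\setminus\{l\}}(i)\,\min(1,p_{il}/p_{li})=\alpha_S(\{i,l\})\min(p_{il},p_{li})$$
is positive and symmetric in $i,l$. Hence $\mathcal L$ is self-adjoint on $L^2(R_S)$, it satisfies $\langle h,\mathcal Lh\rangle=\mathcal Q_S(h)\ge0$, and its kernel consists of the constants.

It suffices to prove $\|\mathcal Lh\|^2\ge\mathcal Q_S(h)$ for all $h$. Indeed, every nonzero eigenvalue of $\mathcal L$ is then at least $1$, which is (3).

Apply the induction hypothesis (2) to $g^l$ on $S\setminus\{l\}$, and average over $l\sim R_S$. This gives
$$\|\mathcal Lh\|^2\ge\mathbb E_{\mu_S}\,b_{\{\sigma_2,\sigma_3\}}(g^{\sigma_1}). \tag{4}$$
The right side of (4) and $\mathcal Q_S(h)$ are both expectations of functions of $(\sigma_1,\sigma_2,\sigma_3)$. We compare them conditionally on the set of these three letters, which we rename $1<2<3$. Put
$$x=q_{12},\quad y=q_{23},\quad z=q_{13},\qquad u=h_1-h_2,\quad v=h_2-h_3 .$$
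The orders $123,132,213,231,312,321$ have weights $1,y,x,xz,yz,xyz$. We omit their common normalising constant. The conditional contribution to $\mathcal Q_S(h)$ is
$$xu^2+yz(u+v)^2+xyz\,v^2. \tag{5}$$
The contributions to the right side of (4) are as follows.

| $\sigma_1$ | weight | values of $g^{\sigma_1}$ | weight times $b$ |
|---|---|---|---|
| $1$ | $1+y$ | $g_2=xu,\ g_3=z(u+v)$ | $(1-y)x^2u^2+2xyz\,u(u+v)$ |
| $2$ | $x(1+z)$ | $g_1=-u,\ g_3=yv$ | $x(1-z)u^2-2xyz\,uv$ |
| $3$ | $yz(1+x)$ | $g_1=-(u+v),\ g_2=-v$ | $yz(1-x)(u+v)^2+2xyz\,v(u+v)$ |

The sum of the last column, minus (5), equals
$$x(1-y)(x-z)\,u^2 .$$
By (M), either $z\le x$ or $y=1$, so this is nonnegative. ∎

### 3.2 Entropy contraction by one half

**Lemma 5.** *Let $\alpha$ be any law on unordered pairs in $S$. Draw $\{i,j\}\sim\alpha$, and select $i$ with probability $p_{ij}$ and $j$ otherwise. Let $\rho$ be the law of the selected letter. Then*
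$$D(\rho\|R_S)\le\tfrac12D(\alpha\|\alpha_S).$$

*Proof.* Put $h=\rho/R_S$ and $F(\{i,j\})=h_i^{2p_{ij}}h_j^{2p_{ji}}$. Then $F>0$ on the support of $\alpha$. Jensen's inequality gives
$$2D(\rho\|R_S)=\mathbb E_\alpha\log F\le D(\alpha\|\alpha_S)+\log\mathbb E_{\alpha_S}F .$$
For $i<j$, the numbers $p_{ij}-p_{ji}$ and $2p_{ji}$ are nonnegative and sum to $1$. The weighted arithmetic–geometric mean inequality gives
$$F(\{i,j\})=h_i\cdot h_i^{\,p_{ij}-p_{ji}}h_j^{\,2p_{ji}}\le b_{\{i,j\}}(h).$$
By Lemma 4, $\mathbb E_{\alpha_S}F\le(\mathbb E_{R_S}h)^2=1$. ∎

### 3.3 The heat inequality

Let $H_r(\nu)$ be the relative entropy of the law of $(\sigma_1,\dots,\sigma_r)$ under $\nu$ with respect to its law under $\mu$. Then
$$0=H_0(\nu)\le H_1(\nu)\le\dots\le H_N(\nu)=D(\nu\|\mu).$$

**Lemma 6.** *For every law $\nu$:*

1. *$H_r(\nu E_s)\le H_r(\nu)$ if $s\ne r$;*
2. *$H_r(\nu E_r)\le\frac12\big(H_{r-1}(\nu)+H_{r+1}(\nu)\big)$ for $1\le r<N$;*
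3. *$H_N(\nu E_N)=H_{N-1}(\nu)$.*

*Proof.* If $s>r$, the update does not touch the first $r$ letters. If $s<r$, it acts on them by a Markov kernel that preserves their $\mu$-marginal. Data processing gives part 1.

For part 2, condition on a prefix $\omega$ of length $r-1$. Let $S$ be the set of remaining letters, and let $\alpha_\omega$ be the conditional law of $\{\sigma_r,\sigma_{r+1}\}$ under $\nu$. After the update, the conditional law $\rho_\omega$ of $\sigma_r$ is obtained from $\alpha_\omega$ as in Lemma 5. Averaging over $\omega$ under $\nu$ gives
$$H_r(\nu E_r)-H_{r-1}(\nu)=\mathbb E\,D(\rho_\omega\|R_S)\le\tfrac12\mathbb E\,D(\alpha_\omega\|\alpha_S)\le\tfrac12\big(H_{r+1}(\nu)-H_{r-1}(\nu)\big).$$
The equality is the chain rule. The last inequality uses the chain rule and the fact that forgetting the order of a pair cannot increase relative entropy.

For part 3, after $E_N$ the last two letters are in equilibrium given the first $N-1$. ∎

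### 3.4 Proof of part (a)

Define $G_t(x)=H_{N-|x|}(\nu P^t)$ for integers $|x|\le N$, so that $G_t(\pm N)=0$. On functions vanishing at $\pm N$, define
$$(\Gamma g)(x)=g(x)+\frac{g(x-1)-2g(x)+g(x+1)}{2N},\qquad |x|<N .$$
The matrix $\Gamma$ is symmetric and has nonnegative entries. Convexity of relative entropy and Lemma 6 give $G_{t+1}\le\Gamma G_t$, where part 3 of the lemma handles $x=0$. Therefore
$$D(\nu P^t\|\mu)=G_t(0)\le u_t(0)\,D(\nu\|\mu),\qquad u_t:=\Gamma^t\mathbf 1_{\{|x|<N\}} .$$

Since $u_1\le u_0$, we have $u_{t+1}\le u_t$ for all $t$. This says that $u_t$ is concave, so $u_t(x)\ge(1-|x|/N)\,u_t(0)$.

The function $\varphi(x)=\cos(\pi x/(2N))$ satisfies $\Gamma\varphi=\beta\varphi$. Summing over $|x|<N$ gives
$$\beta^t\sum_x\varphi(x)=\sum_x\varphi(x)u_t(x)\ge u_t(0)\sum_x\varphi(x)\Big(1-\frac{|x|}N\Big)\ge u_t(0)\,\frac N{2N-1}\sum_x\varphi(x).$$
The last step is Chebyshev's sum inequality, since both factors decrease in $|x|$. Hence $u_t(0)\le2\beta^t$.

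The bound $\beta\le e^{-1/n^3}$ follows from $1-\cos\theta\ge4\theta^2/\pi^2$ on $[0,\pi/2]$. ∎

### 3.5 Proof of part (b)

The stationary law of the chain $\tilde P$ in Lemma 3 satisfies
$$1/\tilde\mu(\sigma)\le n!\,\eta^{-\binom n2}\le(2/\eta)^{\binom n2}.$$
Part (a) for $\tilde P$, Pinsker's inequality and Lemma 3 give
$$d_P(t)\le2t\eta+n\sqrt{2\beta^t\log(2/\eta)}. \tag{6}$$

Put $s=t/n^3$ and $\eta=n^{-3}e^{-s}$. Then $\log(2/\eta)\le2n(1+s)$, so
$$d_P(t)\le2se^{-s}+2n^{3/2}\sqrt{1+s}\,e^{-s/2}\le4n^{3/2}e^{-s/3}.$$
Here we used $se^{-2s/3}\le3/5$ and $\sqrt{1+s}\,e^{-s/6}\le5/4$.

For the asymptotic bound, take $\eta=n^{-4}$ and note that $1-\beta\sim\pi^2/(8n^3)$. For each fixed $\varepsilon>0$, the right side of (6) tends to $0$ at $t=\lceil(16/\pi^2+\varepsilon)n^3\log n\rceil$. ∎

**Remark.** Part (a) needs a prefactor larger than $1$. Take $n=3$, $q_{12}=q_{23}=1$ and $q_{13}\to0$, and let $\nu$ be the point mass at $321$. After one step, $3$ still precedes $1$, so $D(\nu P\|\mu)/D(\nu\|\mu)\to1$. Thus no one-step entropy contraction holds uniformly over monotone arrays.

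## 4. The spectral gap of the particle process

From now on the array is a $q$-bounded $k$-class, and (M) is not assumed. Positive constants $c,C$ depend only on $q$ and may change from line to line.

For a multiset $S$ of classes, let $\pi_S$ be the inversion-weighted law on words with content $S$. Letters are counted with multiplicity. The stationary law of $W$ is denoted by $\pi$.

### 4.1 Revealing a word from left to right

The *rank* of a letter in $S$ is the number of strictly smaller letters in $S$.

**Lemma 7.** *Under $\pi_S$, the first letter has rank at least $g$ with probability at most $q^g$.*

*Proof.* Call a letter low if its rank is less than $g$. If some letter is not low, then there are at least $g$ low letters, and each is smaller than every non-low letter.

Given a word whose first letter is not low, move every low letter one position to the left. Keep the relative order of the low letters, and that of the other letters. This map is injective, creates no inversion, and removes one inversion for each low letter. So it multiplies the weight by at least $q^{-g}$. ∎

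For a submultiset $A\subseteq S$, let $\Delta_S(A)$ be the number of letters of $S\setminus A$ strictly smaller than $\max A$, with $\Delta_S(\emptyset)=0$. Thus $\Delta_S(A)=0$ exactly when $A$ consists of the $|A|$ smallest letters. Adding to $A$ a letter of rank $g$ in $S\setminus A$ changes $\Delta_S(A)$ to either $\Delta_S(A)-1$ or $g$.

Let $S_r$ be the content of the first $r$ positions. Given $S_r$, generate the following letters one at a time, by applying their conditional quantile functions to independent uniform variables. By Lemma 7, the same uniform variables define i.i.d. variables $X_1,X_2,\dots$ with $\mathbb P(X_j\ge g)=q^g$, such that the $j$th new letter has rank at most $X_j$ among the remaining letters.

Put $\xi_0=0$ and $\xi_j=\max(\xi_{j-1}-1,X_j)$. By induction,
$$\Delta_S(S_{r+j})\le\max\big(\Delta_S(S_r)-j,\ \xi_j\big). \tag{7}$$
Since $\xi_j=\max_{1\le i\le j}(X_i-j+i)$ for $j\ge1$, we have
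$$\mathbb P(\xi_j\ge g)\le\frac{q^g}{1-q},\qquad \mathbb P(\xi_j=0)\ge c_0:=\prod_{i\ge1}(1-q^i)>0. \tag{8}$$
By (8), the irreducible Markov chain $(\xi_j)$ is recurrent and its marginals are tight. Hence, as $L\to\infty$ through even integers,
$$\varepsilon_L:=\mathbb P\big(\xi_j>0\text{ for all }L/2\le j\le L\big)\to0 .$$

### 4.2 Decay of correlations

**Lemma 8.** *There is $L=L(q)$ with the following property. Let $w\sim\pi_S$ and $r+L\le|S|$. If $f$ is a mean-zero function of $w_1,\dots,w_r$, then*
$$\big\|\mathbb E[f\mid w_i,\ i>r+L]\big\|\le\tfrac14\|f\| .$$

*Proof.* Put $\bar f=\mathbb E[f\mid S_r]$. By the conditional independence of segments, the conditional expectation in the statement equals $\mathbb E[\bar f\mid S_{r+L}]$. Its squared norm is $\langle\bar f,K\bar f\rangle$, where $K$ is the following reversible kernel. From $A$, draw $B$ from the law of $S_{r+L}$ given $S_r=A$. Then draw $A^+$ from the law of $S_r$ given $S_{r+L}=B$. It suffices to show that every nonconstant eigenfunction of $K$ has eigenvalue at most $1/16$.

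Apply (7) once in $S$, and once in $B$ starting from the empty prefix. This gives
$$\Delta_S(A^+)\le\Delta_S(B)+\Delta_B(A^+)\le(\Delta_S(A)-L)_++\xi+\xi',$$
where $\xi,\xi'$ are independent and obey the tail bound in (8). Put $V(A)=q^{-\Delta_S(A)/4}\ge1$. Then there is $M=M(q)$ such that
$$\big(\mathbb E\,V(A^+)^2\big)^{1/2}\le M\,q^{-(\Delta_S(A)-L)_+/4}. \tag{9}$$

Define $\operatorname{dist}(A_1,A_2)=(V(A_1)+V(A_2))\mathbf 1_{A_1\ne A_2}$. Couple steps of $K$ from $A_1\ne A_2$ by using the same uniform variables. Put $\Delta^*=\max_i\Delta_S(A_i)$.

If $\Delta^*\ge L/2$, then $(\Delta^*-L)_+\le\Delta^*-L/2$. So (9) gives
$$\mathbb E\operatorname{dist}(A_1^+,A_2^+)\le2Mq^{L/8}\operatorname{dist}(A_1,A_2).$$

Suppose instead that $\Delta^*<L/2$. By (7), the two prefix contents coincide at any $j\in[L/2,L]$ with $\xi_j=0$, and they agree from then on. Thus $\mathbb P(A_1^+\ne A_2^+)\le\varepsilon_L$. By Cauchy–Schwarz and (9),
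$$\mathbb E\operatorname{dist}(A_1^+,A_2^+)\le2M\sqrt{\varepsilon_L}\le M\sqrt{\varepsilon_L}\,\operatorname{dist}(A_1,A_2).$$

Choose $L$ so that both contraction factors are at most $1/16$. Then $K$ multiplies Lipschitz constants for $\operatorname{dist}$ by at most $1/16$. Applying this to a nonconstant eigenfunction bounds its eigenvalue. ∎

### 4.3 The gap

**Proposition 9.** $\operatorname{gap}(W)\ge c/n$.

*Proof.* Divide the positions into consecutive blocks $I_1,\dots,I_J$ of length $L$, the last possibly shorter. Put $I_{J+1}=\emptyset$. Let $\mathcal F_j$ be generated by the letters in the first $j$ blocks, and put
$$f_j=\mathbb E[f\mid\mathcal F_j]-\mathbb E[f\mid\mathcal F_{j-1}].$$
Let $\Pi_j$ be conditional expectation given all letters outside $I_j\cup I_{j+1}$.

Lemma 8, applied conditionally on $\mathcal F_{j-1}$, gives $\|\Pi_jf_j\|\le\|f_j\|/4$. (If no letters follow $I_j\cup I_{j+1}$, then $\Pi_jf_j=0$.)

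The function $\Pi_jf_j$ depends only on the first $j-1$ blocks and on the content of $I_j\cup I_{j+1}$. So it is $\mathcal F_{j+1}$-measurable. It also has mean zero given $\mathcal F_{j-1}$. Therefore
$$\|f_j\|^2=\langle f_j,f\rangle=\langle f_j,f-\Pi_jf\rangle+\langle\Pi_jf_j,\,f_j+f_{j+1}\rangle,$$
and hence
$$\|f_j\|\le\|f-\Pi_jf\|+\tfrac14\big(\|f_j\|+\|f_{j+1}\|\big).$$
Take $\ell^2$ norms over $j$ and use $\operatorname{Var}f=\sum_j\|f_j\|^2$. We obtain
$$\operatorname{Var}f\le4\sum_j\|f-\Pi_jf\|^2. \tag{10}$$

It remains to treat contents $S$ with $|S|\le2L$. Let $w^*$ be the sorted word, so that
$$\operatorname{Var}_{\pi_S}f\le\sum_w\pi_S(w)(f(w)-f(w^*))^2.$$
Join each $w$ to $w^*$ by at most $(2L)^2$ adjacent sorting swaps. The weight increases along this path. A swap $v\to v'$ on the path, made at position $r$, therefore satisfies
$$\pi_S(w)(f(v)-f(v'))^2\le\frac{2\pi_S(v)\pi_S(v')}{\pi_S(v)+\pi_S(v')}(f(v)-f(v'))^2\le2\|f-E_rf\|_{L^2(\pi_S)}^2 .$$
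There are at most $(2L)!$ words. Cauchy–Schwarz along the paths gives
$$\operatorname{Var}_{\pi_S}f\le C\sum_r\|f-E_rf\|^2_{L^2(\pi_S)}.$$

Apply this conditionally to each term of (10). Each adjacent pair of positions lies in at most two windows $I_j\cup I_{j+1}$. So $\operatorname{Var}f\le CN\mathcal E(f)$. ∎

## 5. The mixing time of the particle process

For a binary word, let the height $h(r)$ be the number of ones among its first $r$ letters. An update at $r$ changes only $h(r)$, and sets it to one of
$$h^-=\max\{h(r-1),\,h(r+1)-1\},\qquad h^+=\min\{h(r-1)+1,\,h(r+1)\}. \tag{11}$$
Both values are increasing in the neighbouring heights. For fixed content, the number of inversions equals $\sum_rh(r)$ minus a constant.

Let $Z$ be the two-class word chain with ratio exactly $q$, the asymmetric exclusion process. It chooses $h^+$ with probability $q/(1+q)$.

For $1\le a<k$, the *threshold word* of $W$ at $a$ has a one wherever the class exceeds $a$. When $h^-\ne h^+$, it chooses $h^+$ with conditional probability at most $q/(1+q)$. Couple it to a copy of $Z$ with the same start, using the same positions and the same uniform variables. By (11), its heights never exceed those of $Z$. So it never has more inversions than $Z$.

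**Lemma 10.** *For every content of length $n$, the chain $Z$ has the following properties.*

1. *There is $T_0\le Cn^2$, independent of the content, with $d_Z(t)\le n^{-3}$ for $t\ge T_0$.*
2. *In stationarity, there are at least $g$ inversions with probability at most $Cq^{g/2}$.*
3. *In stationarity, the sorted word is avoided at all times $0,\dots,s$ with probability at most $e^{-cs/n}$.*

*Proof.* For part 1, put $u(r)=q^{r/2-h(r)}$. Checking the patterns $00$, $11$ and the mixed ones shows that, after an update at $r$, the mean of $u(r)$ is
$$\frac{\sqrt q}{1+q}\big(u(r-1)+u(r+1)\big).$$
Couple all starting words monotonically. Let $\Phi$ be the difference of $\sum_ru(r)$ between the highest and the lowest copy. Since $2\sqrt q<1+q$, we get $\mathbb E\Phi_t\le e^{-ct/n}\Phi_0$. Also $\Phi_0\le nq^{-n/2}$, while $\Phi_t\ge q^{n/2}(q^{-1}-1)$ until all copies agree. Markov's inequality gives part 1.

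For part 2, the number of words with $j$ inversions is at most the partition number $\mathsf p(j)$. For $0<x<1$ we have $\sum_j\mathsf p(j)x^j=\prod_i(1-x^i)^{-1}<\infty$. So the probability is at most
$$\sum_{j\ge g}\mathsf p(j)q^j\le q^{g/2}\sum_j\mathsf p(j)q^{j/2}.$$

For part 3, the same count shows that the sorted word has stationary probability at least $c_0$. Any $f$ vanishing there satisfies $\operatorname{Var}f\ge c_0\|f\|^2$. By Proposition 9, the positive semidefinite kernel obtained by killing $Z$ at the sorted word has norm at most $1-c/n$. This gives part 3. ∎

**Proposition 11.** $d_W(t)\le1/8$ *for* $t\ge Cn^2$.

*Proof.* From any word, the chain is sorted after $n^2$ steps with probability at least $(2n)^{-n^2}$. This settles bounded $n$, so assume that $n$ is large in terms of $q$. By Lemma 3 with $\eta=n^{-3}$, it suffices to prove $d_W(Cn^2)\le1/20$ when all ratios are at least $n^{-3}$.

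Number the letters $1,\dots,n$ by class, and from left to right within each class. Equal letters are regarded as never swapping. Fix any starting word and put $T=T_0+n^2$. For $x<y$ in different classes, let $\theta_{xy}$ be the probability that $y$ precedes $x$ at time $T$. We bound $\theta_{xy}$ in two ways.

First, suppose that $y$ precedes $x$. Then either $x$ lies at least $(y-x)/2$ to the right of position $x$, or $y$ lies at least that far to the left of position $y$. Accordingly, the threshold word at the class of $x$, or the one just below the class of $y$, has at least $(y-x)/2$ inversions. Parts 1 and 2 of Lemma 10 give
$$\theta_{xy}\le Cq^{(y-x)/4}+2n^{-3}. \tag{12}$$

Second, let $s\le n^2$. If the threshold word at the class of $x$ is sorted at some time in $[T-s,T]$, then $x$ precedes $y$ at that time. Each step creates the inversion of $x$ and $y$ with probability at most $q_{xy}/N$. Parts 1 and 3 of Lemma 10 give
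$$\theta_{xy}\le n^{-3}+e^{-cs/n}+s\,q_{xy}/N .$$
Take $s=\lceil(n/c)\log(1/q_{xy})\rceil$, which is at most $n^2$ for large $n$. Since $q_{xy}\ge n^{-3}$, we obtain
$$\theta_{xy}\le C\sqrt{q_{xy}}. \tag{13}$$

Let $\Psi(w)$ be the sum of $\log(1/q_{xy})$ over the inversions of $w$. Take the geometric mean of (12) and (13), and use that $u^{1/4}\log(1/u)$ is bounded on $(0,1]$. This gives
$$\mathbb E\,\Psi(w_T)\le C\sum_{x<y}\big(q^{(y-x)/8}+n^{-3/2}\big)\le Cn .$$

By Lemma 7, the sorted word has probability at least $(1-q)^n$. Hence $\pi(w)\ge(1-q)^ne^{-\Psi(w)}$. By Markov's inequality, $\pi(w_T)\ge e^{-Cn}$ with probability at least $39/40$. From any such word, (1) and Proposition 9 give distance at most $1/40$ after a further $Cn^2$ steps. ∎

## 6. Proof of Theorem 2

A permutation consists of its word $w$ and an ordering of each class. Under $\mu$, these orderings are uniform, independent of one another, and independent of $w\sim\pi$.

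### 6.1 One tagged letter

Fix a class of size $m'\ge2$ and tag one of its letters. Let $z\in[m']$ be the place of that letter in the ordering of its class. The pair $(w,z)$ is a Markov chain obtained by lumping $P$. It is reversible and positive semidefinite, with stationary law $\pi\otimes\mathrm{Unif}[m']$.

**Lemma 12.** *This chain has gap at least $\gamma:=c/(nm^2)$.*

*Proof.* Let $A_z$ be the event that the $z$th and $(z+1)$st occurrences of the class are adjacent in $w$. Suppose they occupy positions $r,r+1$ in the sorted word. Generate $w$ from the empty prefix as in Section 4.1. The event $\xi_{r-1}=X_r=X_{r+1}=0$ implies $A_z$, so
$$\pi(A_z)\ge c_0(1-q)^2. \tag{14}$$

The Dirichlet form is $\mathcal E_1+\mathcal E_2$. Here $\mathcal E_1(g)$ is the average over $z$ of the Dirichlet form of $W$ at $g(\cdot,z)$, and
$$\mathcal E_2(g)=\frac1{2Nm'}\sum_{z<m'}\mathbb E_\pi\big[\mathbf 1_{A_z}\,(g(w,z+1)-g(w,z))^2\big]\le\frac2N\|g\|^2 .$$

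Let $\bar g(z)=\mathbb E_\pi g(\cdot,z)$. Proposition 9 gives $\|g-\bar g\|^2\le Cn\,\mathcal E_1(g)$. Consequently
$$\mathcal E_2(\bar g)\le2\mathcal E_2(g)+2\mathcal E_2(g-\bar g)\le2\mathcal E_2(g)+C\mathcal E_1(g).$$
By Cauchy–Schwarz and (14),
$$\operatorname{Var}\bar g\le m'\sum_{z<m'}(\bar g(z+1)-\bar g(z))^2\le Cnm^2\,\mathcal E_2(\bar g).$$
The lemma follows from $\operatorname{Var}g=\|g-\bar g\|^2+\operatorname{Var}\bar g$. ∎

### 6.2 Fast mixing

Suppose first that the initial word has law $\pi$. The initial class orderings may depend on it arbitrarily. Couple all choices of these orderings along one trajectory of the word. When an update selects two letters of the same class, use one fair coin to put them in increasing or decreasing order in every copy.

For a class of size $m'$, let $h(z,y)$ count how many of its $y$ largest letters lie among the first $z$ places of its ordering. By (11), the coupling preserves the pointwise order of these functions. So all copies lie between the two started from the decreasing and the increasing ordering. The probability that the copies disagree on this class at time $t$ is therefore at most
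$$\sum_{z,y\le m'}\mathbb E\big[h^{\rm dec}_t(z,y)-h_t^{\rm inc}(z,y)\big].$$

In either extreme copy, $\mathbb Eh_t(z,y)$ is a sum of $y$ probabilities for tagged chains. Each tagged chain starts from the product of $\pi$ and a point mass, whose density has $L^2$ norm $\sqrt{m'}$. By (1) and Lemma 12, each of these probabilities is within $\sqrt{m'}e^{-\gamma t}$ of $z/m'$. Summing over $z$, $y$ and the classes, the copies disagree with probability at most $2n^4e^{-\gamma t}$. One copy may be taken to be stationary.

From an arbitrary start, the law at time $s$ is within $d_W(s)$ of a law whose word marginal is $\pi$. Hence
$$d_P(s+t)\le d_W(s)+2n^4e^{-\gamma t}. \tag{15}$$

Proposition 11 now gives $t_{\rm mix}(P)\le C(n^2+nm^2\log n)$. If $m\le n^{1/3}$, the second term is $O(n^2)$. Otherwise $\log n\le3\log m$. In both cases
$$t_{\rm mix}(P)\le C(n^2+nm^2\log m).$$
Letting $s=t\to\infty$ in (15), and using (1) and Proposition 9, gives $\operatorname{gap}(P)\ge c/(nm^2)$.

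### 6.3 Matching bounds

**Gaps.** A nonconstant function of the first letter is affected only by $E_1$. So $\operatorname{gap}(W)$ and $\operatorname{gap}(P)$ are at most $1/N$.

For $m\ge2$, consider the place $z$ of a tagged letter in a largest class. It has variance $(m^2-1)/12$ and Dirichlet form at most $1/(2N)$. Thus $\operatorname{gap}(P)\le C/(nm^2)$ for all $m\ge1$.

**The term $n^2$.** A given letter moves with probability at most $2/N$ in each step. For $t<N^2/16$, it makes at least $N/2$ moves with probability less than $1/4$. Starting it at the two opposite ends gives two laws at distance greater than $1/2$. So $t_{\rm mix}(P)\ge N^2/16$.

**The term $nm^2\log m$.** We may assume that $m$ is large, since otherwise the term $n^2$ dominates. Order $S_m$ by the height functions of Section 6.2, reversed so that the identity is the top element. We use three known facts about unbiased adjacent updates on $S_m$ started from the identity.

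1. After any fixed sequence of updates, the density with respect to the uniform law is increasing [12, 17].
2. Deleting updates from a fixed sequence can only increase the probability of each increasing event. This is the Peres–Winkler censoring inequality [17]; see [12] for this shuffle.
3. For an absolute constant $c>0$ and large $m$, after $s=\lfloor cm^3\log m\rfloor$ independent uniformly chosen updates, the distance to the uniform law is at least $1/2$ [19].

By facts 1 and 3, there is an increasing event $F$ whose probability after $s$ random updates is at least $\mathrm{Unif}(F)+1/2$.

Start $P$ from the identity and fix a largest class. For $z<m$, say that a step *proposes* $z$ if its chosen position $r$ holds the $z$th occurrence of the class. Whatever the past, each $z$ is proposed with probability $1/N$. So successive proposals are independent and uniform on $[m-1]$. A proposal is carried out, as an unbiased update of the class ordering, exactly when $w\in A_z$. The proposals and the word trajectory are independent of the fair coins used inside the class.

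Let $t\le sN/(8m)$. Among the first $s$ proposals, keep those that occur by time $t$ and are carried out. Apply fact 2 conditionally on the proposals and the word trajectory. It shows that the resulting ordering lies in $F$ with probability at least $\mathrm{Unif}(F)+1/2$.

By Markov's inequality, with probability at least $7/8$ there are at most $s$ proposals by time $t$. In that case this ordering is the true one. Hence $d_P(t)\ge3/8$, and $t_{\rm mix}(P)\ge c\,nm^2\log m$.

Together with Propositions 9 and 11 and Section 6.2, this proves Theorem 2. ∎
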